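# Sharp Liouville theorems for harmonic maps and their heat flow into hemispheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunikawa and Sakurai proved a Liouville theorem for the harmonic map heat flow along an ancient super Ricci flow, with values in a ball of radius $\pi/2$ in a manifold of curvature at most $1$. Their growth condition has exponent $1/2$. We find the optimal exponent: it is $k/(k-1)$, where $k=\min\{m,n-1\}$ and $m,n$ are the dimensions of the domain and target. Stated in terms of heat kernel measures, our theorem holds on every complete ancient super Ricci flow. For harmonic maps from complete manifolds with $\mathrm{Ric}\ge0$, we show that no growth condition is needed when $m\le6$. For harmonic maps from $\mathbb R^m$, $m\ge7$, we show that the optimal exponent is exactly that of the Schoen–Uhlenbeck example.

## 1. Introduction

Let $(N^n,\mathfrak g)$, $n\ge2$, be complete with $\sec\le1$. An upper bound $\kappa>0$ reduces to this case by scaling. Let $\rho$ be the distance from $y_0\in N$, and assume that the open ball $B=B_{\pi/2}(y_0)$ does not meet the cut locus of $y_0$. For a map $u$ into $B$, put
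$$f=\cos\rho(u)\in(0,1].$$

A *complete ancient super Ricci flow* is a smooth family $g(t)$, $t\le0$, of complete metrics on a connected manifold $M^m$ with $\partial_tg\ge-2\,\mathrm{Ric}$. The harmonic map heat flow is $\partial_tu=\Delta u$, where $\Delta u$ is the tension field. All maps are smooth.

Put $\tau=-t$, $h=\frac12\partial_\tau g$ and $H=\operatorname{tr}h$. The flow is *admissible* if $h\ge-c_Tg$ for $\tau\in[0,T]$, for each $T$. Müller's quantity is
$$\mathcal D(V)=-\partial_\tau H-\Delta H-2|h|^2+4\operatorname{div}h(V)-2\nabla H\cdot V+2(\mathrm{Ric}-h)(V,V).$$
Let $\ell$ be Perelman's reduced distance from $(x_0,0)$. When $H\ge0$, write $\bar L=\mathfrak d^2=4\tau\ell$. A function is $o((\mathfrak d+\sqrt\tau)^p)$ if its supremum over $\{\mathfrak d\le R,\ \tau\le R^2\}$ is $o(R^p)$.

### Previous results

Kunikawa and Sakurai [KS2] consider admissible flows with $\mathcal D\ge0$ and $H\ge0$ that satisfy the trace Harnack inequality
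$$-\partial_\tau H-2\nabla H\cdot V+2h(V,V)\ge0.$$
They prove [KS2, Theorem 2.2] that an ancient harmonic map heat flow into $B$ is constant if
$$1/f=o\big((\mathfrak d+\sqrt\tau)^{1/2}\big).$$
Chen and Qiu [CQ] later obtained the same exponent $1/2$ for $V$-harmonic map heat flows on static manifolds. The recent theorem of Li and Sun [LS] concerns ancient flows on $\mathbb R^m$ with relatively compact image and bounded Gaussian energy, in targets with a convex supporting cover.

For harmonic maps from complete manifolds with $\mathrm{Ric}\ge0$, Choi [C] proved constancy when $1/f$ is bounded. This was weakened to $1/f=o(d)$ in [KS2, Theorem 2.6], where $d$ is the distance from a point.

Schoen and Uhlenbeck [SU] (see also [GS]) showed that harmonic maps from $\mathbb R^m$ to the open hemisphere are constant if $m\le6$, and that a radial counterexample exists if $m\ge7$. The linearization in [KS2, §6.2] gives that example the growth exponent
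$$\gamma_m=\tfrac12\Big(m-2-\sqrt{m^2-8m+8}\Big)>1 .$$

To my knowledge, $1/2$ for flows and $1$ for harmonic maps were the best exponents known.

### New results

Let $k=\min\{m,n-1\}$. For $v\ge1$, define
$$\Theta_k(v)=v^{2(k-1)/k}\quad(k\ge2),\qquad \Theta_1(v)=1+\log v .$$
For $s<t$, let $\nu_{x,t;s}$ be the conjugate heat kernel measure. Thus $\int\varphi\,d\nu_{x,t;s}$ is the value at $(x,t)$ of the bounded solution of the heat equation that equals $\varphi$ at time $s$ (see §3).

**Theorem 1.** *Let $u$ be a harmonic map heat flow into $B$ along any complete ancient super Ricci flow. Suppose there are $x_0\in M$, $\varepsilon>0$, $\tau_j\to\infty$ and $\delta_j\in(0,1)$ such that*
$$\nu_{x_0,0;-\tau_j}\big(\{f(\cdot,-\tau_j)>\delta_j\}\big)\ge\varepsilon,\qquad \Theta_k(1/\delta_j)=o(\tau_j).$$
*Then $u$ is constant.*

**Corollary 2.** *Let the complete ancient super Ricci flow be admissible, with $\mathcal D\ge0$ and $H\ge0$. No Harnack inequality is assumed.*

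*(a) A harmonic map heat flow into $B$ is constant if*
$$\liminf_{\tau\to\infty}\ \frac1\tau\sup_{\{\ell(\cdot,\tau)\le m\}}\Theta_k(1/f)=0.$$
*In particular, it is constant if*
$$1/f=o\big((\mathfrak d+\sqrt\tau)^{k/(k-1)}\big)\quad(k\ge2),\qquad\text{or}\qquad \log(1/f)=o\big((\mathfrak d+\sqrt\tau)^2\big)\quad(k=1).$$

*(b) A harmonic map heat flow into a Cartan–Hadamard manifold is constant if $\rho(u)=o(\mathfrak d+\sqrt\tau)$.*

Theorem 1 and part (a) are **sharp for every $m\ge1$ and $n\ge2$**: one cannot replace $o$ by $O$, even under all the hypotheses of [KS2] (see §4.3). Part (b) removes the Harnack hypothesis from [KS2, Theorem 2.1].

**Theorem 3.** *If $M^m$ is complete, $\mathrm{Ric}\ge0$ and $m\le6$, then every harmonic map $M\to B$ is constant.*

**Theorem 4.** *If $m\ge7$ and $u:\mathbb R^m\to B$ is a nonconstant harmonic map, then there is $c>0$ such that*
$$\max_{|x|\le R}1/f\ge cR^{\gamma_m}\qquad\text{for all }R\ge1.$$
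*The Schoen–Uhlenbeck map satisfies $1/f=O(|x|^{\gamma_m})$. Hence this exponent, and the dimension bound in Theorem 3, are optimal.*

For harmonic maps from a general manifold with $\mathrm{Ric}\ge0$ and $m\ge7$, Corollary 2 improves $o(d)$ to $o(d^{m/(m-1)})$. The optimal exponent in that static problem therefore lies in $[m/(m-1),\gamma_m]$. I do not determine it.

The maximum principle for quotients used below follows [C, KS2], and the use of the rank in the Bochner formula follows [SU]. Heat kernel measures are used in the spirit of Bamler [B]. The proof of Theorem 3 combines the method of Schoen–Simon–Yau [SSY] with a weighted estimate for the stress-energy tensor.

## 2. Pointwise inequalities

Write $\Box=\partial_t-\Delta$, $w=|du|$, $e=w^2$ and $A=u^*\mathfrak g$. Where $e>0$, put $\sigma=|A|^2/e^2$.

Hessian comparison gives $\nabla^2\cos\rho\le-(\cos\rho)\,\mathfrak g$ on $B$. Hence
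$$\Box f\ge ef.\tag{2.1}$$
With $u_i=du(e_i)$ for an orthonormal frame, the Bochner formula [KS2, Lemma 4.1] reads
$$\tfrac12\Box e=-|\nabla du|^2-(\mathrm{Ric}+\tfrac12\partial_tg)\cdot A+\sum_{i,j}R^N(u_i,u_j,u_j,u_i).$$
The last sum is at most $e^2-|A|^2$. Using $|\nabla w|\le|\nabla du|$, we get
$$\tfrac12\Box e\le-|\nabla du|^2+e^2-|A|^2,\qquad \Box w\le(1-\sigma)ew\quad\text{where }w>0.\tag{2.2}$$

In Lemma 5 and Proposition 8, $k$ may be any integer $\ge\min\{m,n-1\}$.

Let $\theta=e^{-1}\sum_i\mathfrak g(u_i,\partial_\rho)^2\in[0,1]$, where at $y_0$ we take $\partial_\rho$ to be any unit vector. Then
$$|\nabla f|^2=(1-f^2)\theta e,\qquad \sigma\ge\frac1{k+1},\qquad \sigma\ge\frac{1-2\theta}{k}.\tag{2.3}$$
The first inequality holds because $du$ has rank at most $k+1$. The second is clear if $k\ge m$. If $k\ge n-1$, note that $du\,du^*$ has norm $|A|$, and its compression to $\partial_\rho^\perp$ has trace $(1-\theta)e$. Hence $\sigma\ge(1-\theta)^2/k$.

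**Lemma 5.** *Fix $\delta\in(0,1)$ and put $\lambda=1+\log(1/\delta)$. Define*
$$\phi=f^{1-1/k}+5f\quad(k\ge2),\qquad \phi=2+\lambda^{-1}\log f+22f^{3/4}\quad(k=1).$$
*On $\{f\ge\delta\}$, the function $V=\Box\phi/\phi$ satisfies*
$$\Box w\le Vw\ \text{ where }w>0,\qquad V\ge aw^2,\qquad V\ge b|\nabla\log\phi|^2.\tag{2.4}$$
*Here $(a,b)=(\frac12,\frac1{12k})$ if $k\ge2$, and $(a,b)=(\frac1{24\lambda},\frac1{70})$ if $k=1$.*

*Proof.* Put $z=|\nabla\log f|^2$.

Suppose $k\ge2$, and let $c=1-1/k\ge\frac12$. By (2.1),
$$\Box\phi\ge(cf^c+5f)e+\tfrac ckf^cz .$$
Since $\phi\le6f^c$ and $|\nabla\log\phi|^2\le z$, the two lower bounds for $V$ follow. By (2.3),
$$\Box\phi-(1-\sigma)e\phi\ge\frac{ef^c}{k}\Big(-2\theta+\frac{5k}{k+1}f^{1/k}+c\theta\,\frac{1-f^2}{f^2}\Big).$$
If $f^2\le\frac15$, the last term in the parentheses is at least $2\theta$. Otherwise the middle term is at least $\frac{10}3\,5^{-1/4}>2$. Thus $V\ge(1-\sigma)e$, and (2.2) applies.

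Suppose $k=1$. Then $1\le\phi\le24$, and
$$\Box\phi\ge\lambda^{-1}(e+z)+22f^{3/4}\big(\tfrac34e+\tfrac3{16}z\big).$$
This gives $V\ge e/(24\lambda)$ and $|\nabla\phi|^2=(\lambda^{-1}+\frac{33}2f^{3/4})^2z\le70\,\Box\phi$. Since $\frac14e+\frac3{16}z\ge\frac3{16}\theta ef^{-2}$, it also gives
$$\Box\phi\ge(11f^{3/4}+4\theta)e.$$
The right side is at least $(1-\sigma)e\phi$, because $1-\sigma\le\min\{\frac12,2\theta\}$. ∎

## 3. Maximum principles on a complete super Ricci flow

The next lemma is a version of Perelman's distance estimate [P, Lemma 8.3]; compare [KP].

**Lemma 6.** *Let $I$ be a compact time interval. There are a constant $\Lambda>0$ and a continuous proper function $U:M\times I\to[0,\infty)$ with the following property. At each point, $U$ has a smooth upper barrier $\tilde U$ with $|\nabla\tilde U|\le1$ and $\Box\tilde U\ge-\Lambda$ at that point.*

*Consequently, a continuous function $v$ that is bounded below, is initially nonnegative, and satisfies $\Box v\ge0$ in the barrier sense is nonnegative.*

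*Proof.* Fix $o\in M$ and let $r=d_t(o,\cdot)$. For $t$ near $t_0$, the metrics $g(t)$ and $g(t_0)$ are uniformly close on $\bar B_{t_0}(o,2R)$, so $B_t(o,R)\subset B_{t_0}(o,2R)$. It follows that $r$ is continuous and proper on $M\times I$.

At a point with $r\ge1$, take a unit speed minimizing geodesic $c(s)$ from $o$. Vary it by the fields $\min\{s,1\}E(s)$ with $E$ parallel. The $g(t)$-lengths of the varied curves define a smooth upper barrier $\tilde r$. At the point, $|\nabla\tilde r|=1$ and
$$\Delta\tilde r\le m-1+\int_0^1(1-s^2)\mathrm{Ric}(c',c')\,ds-\int_0^r\mathrm{Ric}(c',c')\,ds,\qquad \partial_t\tilde r\ge-\int_0^r\mathrm{Ric}(c',c')\,ds.$$
Since $\{r\le1\}$ is compact, $\Box\tilde r$ is uniformly bounded below. Take $U=\chi(r)$, where $\chi=0$ on $[0,2]$, $0\le\chi'\le1$, $\chi''\le1$ and $\chi\to\infty$.

For the last assertion, $v+\epsilon\big(U+(\Lambda+1)(t-\min I)\big)$ is a strict supersolution and attains its minimum. The minimum must therefore occur at the initial time. Let $\epsilon\to0$. ∎

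Solving Dirichlet problems on an exhaustion of $M$ gives, for bounded continuous data $\varphi$ at time $s$, a bounded solution $\int\varphi\,d\nu_{x,t;s}$ of the heat equation. By Lemma 6 it is the only bounded solution. Hence the $\nu_{x,t;s}$ are probability measures and have the semigroup property.

**Lemma 7.** *On $M\times[t_0-T,t_0]$, let $w\ge0$ be continuous, and smooth where positive. Let $\phi$ and $\eta$ be smooth, with*
$$\Box\eta=0,\qquad \eta\le1,\qquad |\nabla\eta|\le L/\sqrt T.$$
*Suppose that on $\{\eta\ge0\}$ we have $\phi\ge2\beta>0$, and that $V=\Box\phi/\phi$ satisfies (2.4) there with $a,b>0$. Then at time $t_0$, wherever $\eta>0$,*
$$\eta w\le C(b,L)\,\frac{\phi}{\beta\sqrt{aT}}.$$

*Proof.* Translate time to $[0,T]$. Put $\zeta=\eta-\epsilon U$ and $\psi=\phi-\beta\ge\beta$. Consider
$$Q=\sqrt t\,\zeta w/\psi$$
on the compact set $\{\zeta\ge0\}$. At a positive maximum we have $t,\zeta,w>0$, and we may replace $U$ by its upper barrier.

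Put $X=\nabla\log\psi$ and $Y=\nabla\log\zeta$. At the maximum, $\nabla\log w=X-Y$, and so
$$0\le\Box\log Q\le\frac1{2t}+\frac{\epsilon\Lambda}\zeta+2|Y|^2-2X\cdot Y-\frac\beta\psi V.$$
Since $|X|\le2|\nabla\log\phi|\le2\sqrt{V/b}$, we have
$$2|X||Y|\le\frac{\beta}{2\psi}V+\frac{8\psi}{b\beta}|Y|^2.$$
Using $V\ge aw^2$ and $\psi\ge\beta$, we obtain
$$\frac{a\beta}{2\psi}w^2\le\frac\psi\beta\Big(\frac1{2t}+\frac{\epsilon\Lambda}\zeta+\big(2+\tfrac8b\big)|Y|^2\Big).$$
Therefore
$$\max Q^2\le\frac2{a\beta^2}\Big(\frac12+\epsilon\Lambda T+\big(2+\tfrac8b\big)(L+\epsilon\sqrt T)^2\Big).$$
Let $\epsilon\to0$. ∎

As a first application, let $0\le v\le1$ be a smooth solution of $\Box v=0$ for $t\ge s$. Take $w=|\nabla v|$, $\eta=1$ and $\phi=2-v^2$. The Bochner formula gives $\Box w\le0$, and $V=2w^2/\phi$. So (2.4) holds with $a=1$ and $b=\frac12$. Lemma 7 yields the familiar bound
$$|\nabla v|\le C_0(t-s)^{-1/2},\tag{3.1}$$
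with an absolute constant $C_0$.

## 4. The parabolic theorems

### 4.1. Proof of Theorem 1

**Proposition 8.** *Let $\delta\in(0,1)$, and suppose $\nu_{x,t;t-T}(\{f(\cdot,t-T)>\delta\})\ge\varepsilon$. Then*
$$|du|^2(x,t)\le\frac{C(k,\varepsilon)}T\cdot\begin{cases}\big(f(x,t)/\delta\big)^{2(k-1)/k},&k\ge2,\\ 1+\log(1/\delta),&k=1.\end{cases}$$

*Proof.* Choose a smooth $\varphi$, compactly supported in $\{f(\cdot,t-T)>\delta\}$, with $0\le\varphi\le1$ and $\int\varphi\,d\nu_{x,t;t-T}\ge2\varepsilon/3$. Let $v$ be the bounded solution of the heat equation with data $\varphi$ at time $t-T$. By (2.1) and Lemma 6, $f\ge\delta v$.

Put $\eta=v-\varepsilon/3$ and $\delta'=\varepsilon\delta/3$. Then $\eta(x,t)\ge\varepsilon/3$, and $f\ge\delta'$ on $\{\eta\ge0\}$. By (3.1), $|\nabla\eta|\le C_0(T/2)^{-1/2}$ on $[t-T/2,t]$.

Apply Lemma 7 on this interval, with $\phi$ from Lemma 5 for the threshold $\delta'$. If $k\ge2$, take $2\beta=(\delta')^{1-1/k}$ and use $\phi\le6f^{1-1/k}$. If $k=1$, take $2\beta=1$ and use $\phi\le24$. ∎

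*Proof of Theorem 1.* Construct $v_j$ as above from time $-\tau_j$, so that $v_j(x_0,0)\ge2\varepsilon/3$. Fix $(x,t)$ with $t<0$. By (3.1) and dominated convergence,
$$v_j(x_0,0)-v_j(x,t)=\int\big(v_j(y,t)-v_j(x,t)\big)\,d\nu_{x_0,0;t}(y)\longrightarrow0 .$$
Thus $\nu_{x,t;-\tau_j}(\{f(\cdot,-\tau_j)>\delta_j\})\ge v_j(x,t)\ge\varepsilon/2$ for large $j$. Proposition 8 gives
$$|du|^2(x,t)\le C\,\frac{\Theta_k(1/\delta_j)}{\tau_j+t}\longrightarrow0.$$
So $du\equiv0$, and then $\partial_tu=\Delta u=0$. ∎

### 4.2. Proof of Corollary 2

We use one fact from reduced geometry [KS1, Lemma 3.5 and Remark 3.3]. For a complete admissible flow with $\mathcal D\ge0$ and $H\ge0$, the function $\bar L\ge0$ is continuous for $\tau>0$ and satisfies
$$(\Delta+\partial_\tau)\bar L\le2m$$
in the barrier sense. Hence $\bar L+2m(T-\tau)$ is a supersolution of $\Box$.

(a) Let $v$ be the bounded solution of the heat equation with data $(1-\bar L/(4mT))_+$ at $\tau=T$. By Lemma 6,
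$$v\ge1-\frac{\bar L+2m(T-\tau)}{4mT}\qquad(0<\tau\le T).$$
Comparison with the constant curve shows that $\bar L(x_0,\tau)\to0$ as $\tau\to0$. Hence
$$\nu_{x_0,0;-T}(\{\ell(\cdot,T)\le m\})\ge v(x_0,0)\ge\tfrac12 .$$
Apply Theorem 1 along a sequence $\tau_j$ realizing the $\liminf$, with $\delta_j=\frac12\inf_{\{\ell(\cdot,\tau_j)\le m\}}f$. The particular cases follow because $\mathfrak d\le2\sqrt{m\tau}$ on $\{\ell\le m\}$.

(b) Here $\Box\rho^2(u)\le-2e$ and $\Box e\le-2|\nabla du|^2$. For each $\epsilon>0$, the growth condition gives $\rho^2(u)\le\epsilon(\bar L+\tau)+C_\epsilon$.

Fix $T$ and put $\zeta=(1-\epsilon'U)_+$. For small $\epsilon'$ we have, in the barrier sense,
$$\Box(\zeta^2e)\le(2\epsilon'\Lambda+6\epsilon'^2)e\le e/T.$$
Hence $(T-\tau)\zeta^2e+\rho^2(u)$ is a subsolution. By Lemma 6 it is at most $\epsilon(\bar L+2m(T-\tau)+T)+C_\epsilon$. Letting $\epsilon'\to0$ and then $T\to\infty$ gives $e\le(2m+1)\epsilon$. Since $\epsilon$ is arbitrary, $u$ is constant. ∎

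### 4.3. Sharpness

Let $k=\min\{m,n-1\}$. Take $M=S^k\times\mathbb R^{m-k}$ with $g(t)=R(t)^2g_{S^k}+dx^2$, and $N=S^n\supset S^{k+1}$. The map
$$u(\omega,x,t)=\big(\sin\rho(t)\,\omega,\ \cos\rho(t)\big)$$
solves the harmonic map heat flow exactly when $\dot\rho=-kR^{-2}\sin\rho\cos\rho$, that is, when $\frac d{dt}\log\tan\rho=-k/R^2$.

- If $k\ge2$, take $R^2=2(k-1)(1+\tau)$ and $\tan\rho=c\,(1+\tau)^{k/(2(k-1))}$, with any $c>0$.
- If $k=1$, take $R$ constant and $\tan\rho=\exp(\tau/R^2)$.

In both cases $g(t)$ is a Ricci flow with bounded nonnegative curvature operator, so it satisfies all the hypotheses of [KS2]. The map is nonconstant and takes values in the open hemisphere. The quotient $\Theta_k(1/f)/\tau$ is independent of the space variable and tends to a positive constant, which can be made arbitrarily small.

## 5. Proof of Theorem 3

### 5.1. Preliminaries

Let $u:M^m\to B$ be harmonic, with $\mathrm{Ric}\ge0$ and $m\ge2$. Multiplying $\Delta f\le-ef$ by $\varphi^2/f$ and integrating gives
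$$\int e\varphi^2\le\int|\nabla\varphi|^2\tag{5.1}$$
for compactly supported Lipschitz $\varphi$.

We need a Kato inequality that depends on $A$. Choose $e_1$ along $\nabla w$ and put $u_{ij}=\nabla du(e_i,e_j)$. Then $w|\nabla w|=\sum_j\mathfrak g(u_{1j},u_j)$. Harmonicity gives $|\nabla du|^2\ge\frac m{m-1}|u_{11}|^2+2\sum_{j>1}|u_{1j}|^2$. By Cauchy–Schwarz,
$$|\nabla w|^2\le\Big(\frac12+\frac{m-2}{2m}\,\frac{A_{11}}e\Big)|\nabla du|^2\le\frac{m-1}m|\nabla du|^2.\tag{5.2}$$
On $\{w=0\}$ we have $\nabla w=0$ almost everywhere.

Integrate the first inequality of (2.2) against $\varphi^2$, and add (5.1) for $w\varphi$. With (5.2) and $|A|^2\ge e^2/m$, this gives
$$\int(e^2+|\nabla du|^2)\varphi^2\le m\int e|\nabla\varphi|^2.\tag{5.3}$$

Now suppose that $m\le6$ and $u$ is nonconstant. Replacing $M$ by $M\times\mathbb R^{6-m}$, we may assume $m=6$. Since $f$ is a nonconstant positive superharmonic function, $M$ has a minimal positive Green function $\mathcal G$. We use two classical estimates for $\mathrm{Ric}\ge0$:

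- $\mathcal G(x,y)$ is comparable to $\int_{d(x,y)}^\infty s\,|B_s(x)|^{-1}ds$ [LY].
- A positive harmonic function $v$ on $B_r(x)$ satisfies $|\nabla\log v|(x)\le C/r$ [CY].

Fix $o\in M$. Compose $\mathcal G(o,\cdot)$ with a smooth nondecreasing concave function that is the identity on $[0,1]$ and constant on $[2,\infty)$. Call the result $G$, and put $\Psi=-\nabla\log G$.

The function $G$ is smooth, positive and superharmonic, and tends to $0$ at infinity. Far from $o$, Bishop's inequality gives $G\ge c\,d(o,\cdot)^{-4}$. Therefore
$$\operatorname{div}\Psi\ge|\Psi|^2,\qquad |\Psi|\le C_MG^{1/4},\qquad \int G^\mu|\Psi|^2<\infty\quad(\mu>1).\tag{5.4}$$
The last assertion follows from the coarea formula, since $\mathcal G$ has unit flux through its regular level sets.

Let $\chi_j=\chi(jG)$, where $\chi$ increases from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. These cutoffs have compact support, and $|\nabla\chi_j|\le C|\Psi|1_{\{G\le2/j\}}$. They justify the following two rules.

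- If $|\mathbf X||\Psi|\in L^1$ and $\operatorname{div}\mathbf X\ge F$ with $F\in L^1$, then $\int F\le0$.
- Inequality (5.1) holds for locally Lipschitz $\varphi$ with $\varphi\Psi\in L^2$.

Fix $\lambda=\frac12+\epsilon$ with $0<\epsilon<\frac14$, and write $\langle F\rangle=\int FG^\lambda$. Define
$$I=\langle e^2\rangle>0,\qquad J=\langle e|\Psi|^2\rangle,\qquad X=\langle w\nabla w\cdot\Psi\rangle,$$
$$Y=\langle|\nabla w|^2\rangle,\qquad K=\langle|\nabla du|^2-\tfrac65|\nabla w|^2\rangle\ge0.$$
By (5.4), and (5.1) with $\varphi=G^{(1+\epsilon)/2}$, we have $J\le C_M^2\int eG^{1+\epsilon}<\infty$. Then (5.3) with $\varphi=\chi_jG^{\lambda/2}$ shows that all five quantities are finite.

For the rest of this section, $C$ denotes absolute constants, independent of $\epsilon$. A ring denotes the trace-free part of a tensor.

### 5.2. The Bochner estimate

Apply the first rule to $G^\lambda w\nabla w$, the second to $wG^{\lambda/2}$, and the first to $G^\lambda e\Psi$. This gives
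$$K+\tfrac65Y+\langle|\mathring A|^2\rangle-\tfrac56I-\lambda X\le0,$$
$$I-Y+\lambda X-\tfrac{\lambda^2}4J\le0,$$
$$2X+(1-\lambda)J\le0.$$
The first inequality plus $\lambda/2$ times the third gives $Y+J\le CI$, and hence $|X|\le CI$. Now add the three inequalities with weights $1,\frac45,\frac3{20}$. Replacing $\lambda$ by $\frac12$ in the coefficients costs at most $C\epsilon I$, so
$$K+\tfrac25\big\langle|\nabla w+\tfrac14w\Psi|^2\big\rangle+\langle|\mathring A|^2\rangle\le\tfrac1{30}I+C\epsilon I.\tag{5.5}$$

### 5.3. The stress-energy estimate

Let $\tilde e=\chi_je$, with $j$ so large that $\langle(e-\tilde e)^2\rangle\le\epsilon^2I$. Put
$$v=-\int\mathcal G(\cdot,z)\,(G^\lambda\tilde e)(z)\,dz,\qquad \xi=G^{-\lambda}\nabla v,\qquad S=G^{-\lambda}\nabla^2v,\qquad y=\xi\cdot\Psi .$$
Then $\operatorname{tr}S=\tilde e$.

Outside a compact set, $-v$ is positive, harmonic and $O(G)$, so $|\nabla v|=O(G)$. Since $2-\lambda>1$, (5.4) gives $\langle|\xi|^2|\Psi|^2\rangle<\infty$. Bochner's formula gives
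$$\operatorname{div}\big(\nabla^2v(\nabla v)-\Delta v\,\nabla v\big)\ge|\nabla^2v|^2-(\Delta v)^2.$$
Testing this with $\chi_i^2G^{-\lambda}$ and absorbing the cross terms shows that $\langle|S|^2\rangle<\infty$.

Apply the first rule to $G^{-\lambda}(\nabla^2v(\nabla v)-\Delta v\nabla v)$ and to $G^{-\lambda}|\nabla v|^2\Psi$. We obtain
$$\big\langle|S|^2-\tilde e^2+\lambda S(\xi,\Psi)-\lambda\tilde ey\big\rangle\le0,\qquad \big\langle2S(\xi,\Psi)+(1+\lambda)|\xi|^2|\Psi|^2\big\rangle\le0.\tag{5.6}$$
The stress-energy tensor $A-\frac e2g$ of a harmonic map is divergence free. The first rule for $\pm(A-\frac e2g)(\nabla v)$ therefore gives
$$\langle\mathring A\cdot\mathring S\rangle=\tfrac13\langle e\tilde e\rangle\ge\tfrac13(1-\epsilon)I.\tag{5.7}$$

Let $E$ be the trace-free part of $\frac12(\xi\otimes\Psi+\Psi\otimes\xi)$, and let $\mathcal N=|\xi|^2|\Psi|^2-y^2\ge0$. Then
$$|E|^2=\tfrac56y^2+\tfrac12\mathcal N,\qquad S(\xi,\Psi)=\mathring S\cdot E+\tfrac16\tilde ey.$$
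Add the integrands in (5.6) with weights $3$ and $\frac54$. At $\lambda=\frac12$, the result is
$$3|\mathring S|^2+4\mathring S\cdot E-\tfrac52\tilde e^2-\tfrac56\tilde ey+\tfrac{15}8(\mathcal N+y^2)=|\mathring S|^2-\tfrac{10}3\tilde e^2+\mathcal E,$$
where
$$\mathcal E=2|\mathring S+E|^2+\tfrac56(\tilde e-\tfrac y2)^2+\tfrac78\mathcal N\ge0.$$
Hence
$$\langle|\mathring S|^2+\mathcal E\rangle\le\tfrac{10}3I+C\epsilon\,\langle|S|^2+|\xi|^2|\Psi|^2\rangle.$$
Pointwise, $|S|^2+|\xi|^2|\Psi|^2\le C(|\mathring S|^2+\mathcal E+\tilde e^2)$. So for small $\epsilon$,
$$\langle|S|^2+|\xi|^2|\Psi|^2\rangle\le CI,\qquad \langle|\mathring S|^2+\mathcal E\rangle\le\tfrac{10}3I+C\epsilon I.\tag{5.8}$$
Together with (5.7), this yields
$$\big\langle|\mathring A-\tfrac1{10}\mathring S|^2+\tfrac1{100}\mathcal E\big\rangle\le\langle|\mathring A|^2\rangle-\tfrac1{30}I+C\epsilon I.$$
Adding (5.5), we conclude that
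$$K+\big\langle|\nabla w+\tfrac14w\Psi|^2+|\mathring A-\tfrac1{10}\mathring S|^2+|\mathring S+E|^2+(e-\tfrac y2)^2+\mathcal N\big\rangle\le C\epsilon I.\tag{5.9}$$

### 5.4. These near-equalities are incompatible

We have $|E|\le2e+|y-2e|+\sqrt{\mathcal N}$. So (5.9) gives $\langle(|\mathring A|-e/5)_+^2\rangle\le C\epsilon I$. For $\Omega=\{|\mathring A|\le e/3\}$, it follows that
$$\langle e^21_{M\setminus\Omega}\rangle\le C\epsilon I.$$

On $\Omega$, the eigenvalues of $A$ are at most $e/6+e/3=e/2$. There (5.2) gives $|\nabla du|^2\ge\frac32|\nabla w|^2$, so $\langle|\nabla w|^21_\Omega\rangle\le\frac{10}3K$. By (5.9),
$$\langle e|\Psi|^21_\Omega\rangle\le C\epsilon I.$$
Next, (5.1) with $\varphi=G^{-\lambda/2}|\nabla v|$, combined with (5.8), gives $\langle e|\xi|^2\rangle\le CI$. Writing $e^2=\frac12ey+e(e-\frac y2)$, we find
$$\langle e^21_\Omega\rangle\le\tfrac12\langle e|\xi|^2\rangle^{1/2}\langle e|\Psi|^21_\Omega\rangle^{1/2}+I^{1/2}\langle(e-\tfrac y2)^2\rangle^{1/2}\le C\sqrt\epsilon\,I.$$
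Altogether $I\le C\sqrt\epsilon\,I$. Since $0<I<\infty$, this is impossible for small $\epsilon$. ∎

## 6. Proof of Theorem 4

Write $\gamma=\gamma_m$, so that $\gamma^2-(m-2)\gamma+m-1=0$. Put
$$D=m-2-2\gamma>0,\qquad \alpha=D/\gamma.$$
Let $r=|x|$ and $s=\log r$. In this section $w,e,\sigma,\nabla$ and $\operatorname{div}$ refer to the product metric on the cylinder $\mathbb R\times S^{m-1}$. In particular, $w=r|du|_{\mathbb R^m}$.

Put $q=|\partial_su|^2$ and $\mathcal L=\Delta+(m-2)\partial_s$. The harmonic map equation becomes $\Delta u+(m-2)\partial_su=0$. Hessian comparison and the Bochner formula give
$$\mathcal Lf\le-ef,\qquad \frac{\mathcal Lw}w\ge(m-2)\Big(1-\frac qe\Big)-(1-\sigma)e.$$
We also have $\sigma\ge1/m$. Restricting $A$ to $TS^{m-1}$ gives $\sigma\ge(1-2q/e)/(m-1)$.

### Step 1. A divergence inequality

Define
$$F=\frac{w^2}{w+w_0},\qquad w_0=\frac{\sqrt{m-1}}{m-3}.$$
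As a function of $w$, $F$ is convex, with $0\le F'\le1$. The ratio $p=wF'/F=1+w_0/(w+w_0)$ decreases from $2$ to $1$, and it equals $\frac{m-1}{m-2}$ when $e=m-1$.

Where $w>0$, convexity gives $\mathcal LF/F\ge p\,\mathcal Lw/w$. Hence
$$\frac{\mathcal LF}F+e-(m-1)\ge\Big(1-\frac{m-2}{m-1}p\Big)(e-m+1)+p\Big(\sigma-\frac1{m-1}\Big)e-p(m-2)\frac qe.$$
The first term on the right is nonnegative, and it is asymptotic to $e/(m-1)$ as $w\to\infty$. The second is at least $-pe/(m(m-1))$, and the third is bounded. So the right side is nonnegative once $w$ exceeds a constant depending on $m$. Below that constant, we use that the second term is at least $-2pq/(m-1)$ and that $F^2\le e$. In all cases,
$$F^2\Big(\frac{\mathcal LF}F-\frac{\mathcal Lf}f\Big)\ge(m-1)F^2-Cq.\tag{6.1}$$

Put $Q=F/(r^\gamma f)$, $P=F^2Q^\alpha$ and $Z=\nabla\log Q$, and let $Z_s=Z\cdot\partial_s$. Then $\nabla\log(F/f)=Z+\gamma\partial_s$. By (6.1) and the equation for $\gamma$,
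$$\begin{aligned}\operatorname{div}\big(F^2(Z+\gamma\partial_s)\big)&=F^2\Big(\frac{\mathcal LF}F-\frac{\mathcal Lf}f+|Z+\gamma\partial_s|^2-(m-2)(Z_s+\gamma)\Big)\\&\ge F^2(|Z|^2-DZ_s)-Cq.\end{aligned}$$
Because $\alpha\gamma=D$, multiplying this vector field by $Q^\alpha$ cancels the linear term. The field $\mathbf X=P(Z+\gamma\partial_s)$ therefore satisfies
$$\operatorname{div}\mathbf X\ge(1+\alpha)P|Z|^2-CqQ^\alpha.\tag{6.2}$$

The expression $\mathbf X=(r^\gamma f)^{-\alpha}(F^{1+\alpha}\nabla F-F^{2+\alpha}\nabla\log f)$ shows that $\mathbf X$ is locally Lipschitz and vanishes on $\{w=0\}$. So (6.2) holds almost everywhere, if we set $Z=0$ on that set.

### Step 2. Estimates on slabs

Let $\Sigma_s=[s-1,s]\times S^{m-1}$, and define
$$\delta(s)=\min_{|x|\le r}f,\qquad W(s)=(r^\gamma\delta(s))^{-\alpha}\ge r^{-D},\qquad \bar q(s)=\int_{\{s\}\times S^{m-1}}q.$$
We must show that $W$ is bounded below by a positive constant for $s\ge0$. From now on, $c$ and $C$ may depend on $u$.

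Apply Proposition 8 to the stationary flow $u$, with $k=m$, $T=r^2$ and threshold $\delta(s)/2$. The ball $B_r$ has heat kernel measure at least $c(m)$ from any point with $|x|=r$. We get $w\le C(f/\delta)^{(m-1)/m}\le Cf/\delta$, and hence
$$Q^\alpha\le CW.\tag{6.3}$$

Since $f$ is positive and superharmonic, its mean over $B_r$ is at most $2^m\delta(s)$. To see this, apply the mean value inequality on the ball of radius $2r$ about a minimum point. It follows that $\delta(s+1)\ge c\,\delta(s)$. So the values of $W$ on any unit interval are comparable.

By (5.1), (5.3) and the inequality $\int|\nabla\log f|^2\varphi^2\le4\int|\nabla\varphi|^2$ on $\mathbb R^m$,
$$\int_{\Sigma_s}\big(e^2+|\nabla w|^2+|\nabla\log f|^2\big)\le C.\tag{6.4}$$

The scaled energy $E(s)=r^{2-m}\int_{B_r}|du|^2_{\mathbb R^m}$ is bounded by (5.1). The classical monotonicity formula states that $E'=2\bar q$. Thus $\bar q\in L^1(0,\infty)$, and $E$ has a positive limit. For large $s$,
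$$\int_{\Sigma_s}e\ge E(s)-\exp(2-m)E(s-1)\ge c.$$
With (6.4), this shows that $w\ge c$ on a subset of $\Sigma_s$ of measure at least $c$. By Chebyshev's inequality, $f\le C\delta(s)$ on at least half of that subset.

On the other hand, (6.3) gives $|\mathbf X|\le CW(w|\nabla w|+e|\nabla\log f|)$. Hence, for large $s$,
$$\int_{\Sigma_s}P\ge cW(s),\qquad \int_{\Sigma_s}|\mathbf X|\le CW(s).\tag{6.5}$$

### Step 3. The flux

Let $\Phi(s)=\int_{\{s\}\times S^{m-1}}P(Z_s+\gamma)$. By (6.2) and (6.3),
$$\Phi'\ge(1+\alpha)\int_{\{s\}\times S^{m-1}}PZ_s^2-C\bar qW.\tag{6.6}$$
Put $\mu=2(1+\alpha)\gamma>D$. Since $Z_s^2\ge\gamma^2-2\gamma(Z_s+\gamma)$,
$$\Phi'+\mu\Phi\ge\gamma^2\int_{\{s\}\times S^{m-1}}P-C\bar qW.$$
Multiply by $r^\mu$ and integrate over $[s-1,s]$. By (6.5), and because $\int_{s-1}^s\bar q\to0$, we get for large $s$
$$(r^\mu\Phi)(s)-(r^\mu\Phi)(s-1)\ge c\,r^\mu W(s).$$
Iterating back to a fixed interval gives $\Phi\ge cW-Cr^{-\mu}$. Since $W\ge r^{-D}$ and $\mu>D$, we have $\Phi\ge\frac c2W>0$ for large $s$.

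Now (6.6) gives $(\log\Phi)'\ge-C\bar q$, and the right side is integrable. So $\Phi$ is bounded below by a positive constant for large $s$. By the second estimate in (6.5), so is $W$. This says that $\delta(s)\le Cr^{-\gamma}$, which is the asserted bound.

### Step 4. Sharpness

The radial solution of [SU] is $u=(\sin\rho(s)\,\omega,\cos\rho(s))$, with $0<\rho<\pi/2$ and $\rho,\rho'\to0$ as $s\to-\infty$. The function $y=\pi/2-\rho$ solves
$$y''+(m-2)y'+(m-1)\sin y\cos y=0.$$
Since $\sin y\cos y\le y$, this implies
$$\big(r^{m-2-\gamma}(y'+\gamma y)\big)'\ge0.$$
The expression in parentheses tends to $0$ as $s\to-\infty$. Hence $y'+\gamma y\ge0$, and $r^\gamma y$ is nondecreasing. Therefore $f=\sin y\ge c\,r^{-\gamma}$ for $r\ge1$. ∎

## References

[B] R. Bamler, *Entropy and heat kernel bounds on a Ricci flow background*, arXiv:2008.07093.

[C] H. I. Choi, *On the Liouville theorem for harmonic maps*, Proc. Amer. Math. Soc. 85 (1982).

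[CQ] Q. Chen and H. Qiu, *Liouville theorems for ancient solutions to the V-harmonic map heat flows II*, arXiv:2412.04684.

[CY] S.-Y. Cheng and S.-T. Yau, *Differential equations on Riemannian manifolds and their geometric applications*, Comm. Pure Appl. Math. 28 (1975).

[GS] M. Giaquinta and J. Souček, *Harmonic maps into a hemisphere*, Ann. Scuola Norm. Sup. Pisa 12 (1985).

[KP] K. Kuwada and R. Philipowski, *Non-explosion of diffusion processes on manifolds with time-dependent metric*, Math. Z. 268 (2011).

[KS1] K. Kunikawa and Y. Sakurai, *Liouville theorem for heat equation along ancient super Ricci flow via reduced geometry*, arXiv:2005.04882.

[KS2] K. Kunikawa and Y. Sakurai, *Liouville theorems for harmonic map heat flow along ancient super Ricci flow via reduced geometry*, arXiv:2104.05191.

[LS] J. Li and L. Sun, *Liouville theorem for quasi-harmonic sphere*, arXiv:2609.23359.

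[LY] P. Li and S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[P] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.

[SSY] R. Schoen, L. Simon and S.-T. Yau, *Curvature estimates for minimal hypersurfaces*, Acta Math. 134 (1975).

[SU] R. Schoen and K. Uhlenbeck, *Regularity of minimizing harmonic maps into the sphere*, Invent. Math. 78 (1984).
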